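# Crystals and quasicrystals of rogue waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Infinite rogue wave patterns in the nonlinear Schrödinger (NLS) and derivative NLS equations are studied analytically. We show that a Gaussian average turns every Segal–Wilson tau function of the Korteweg–de Vries (KdV) hierarchy into an exact NLS solution. Under a dilation, this solution breaks into rogue waves located at the zeros of the tau function. The known Yablonskii–Vorob'ev and Adler–Moser patterns are the polynomial case. Hyperelliptic theta functions give patterns that fill the space-time plane, with an error bound valid on the whole plane. We then let the order of a rational rogue wave grow together with its large parameter. The center of the triangular pattern becomes a lattice, while the centers of the pentagonal, heptagonal and higher patterns become quasicrystals, governed by the curves $y^2=s^{2m+1}+1$. Their density is found in closed form.

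Rogue waves are localized bursts that rise out of a uniform background and sink back into it. In integrable models of water waves and optical fibers they are described by rational solutions, the simplest of which is the Peregrine wave. A rational solution of high order can break up into many Peregrine waves. The arrangement of these pieces tells us where and when later bursts will follow earlier ones.

Yang and Yang [1,2] found that an $N$-th order rogue wave with one large parameter $a_{2m+1}$ is arranged like the roots of the Yablonskii–Vorob'ev hierarchy polynomial $Q_N^{[m]}$. This result has been extended to Adler–Moser polynomials [3], to their multiple roots [4,5], and to Umemura, generalized Hermite and Okamoto polynomials [6,7]. These works fix the order, so their patterns are finite. The large-order limit was analyzed in [8] for waves without large parameters. The roots of $Q_N^{[1]}$ at large $N$ are well understood [9]. For $m\ge2$, Balogh, Bertola and Bothner [10] studied the boundary of the root region. They noted that the origin lies in a zone of maximal genus, but did not describe the roots there. Rogue waves in finite-gap solutions were studied in [11–13], including the periodic two-phase case [11], and Peregrine waves at the poles of a Painlevé transcendent were found in [14]. To our knowledge, the pattern theorem of [1] has not been extended to infinite patterns of arbitrary genus, or followed to infinite order.

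In this article we do both. We replace the polynomial by a general KdV tau function, describe the solutions built from theta functions on the entire plane, and identify the large-order limit of the patterns of [1]. Our starting formula is a Gaussian form of the determinant expansion of Ohta and Yang [15]. The related expansion in squares of skew Schur functions was used for lumps by Chakravarty and Zowada [16]. We also rely on the theory of Segal and Wilson [17].

We begin with the NLS equation
$$\mathrm iu_t+\tfrac12u_{xx}+|u|^2u=0. \tag{1}$$
Its $N$-th order rogue wave [1,2] is $u_N=e^{\mathrm it}\Delta_1/\Delta_0$, where $\Delta_l=\det(m^{(l)}_{2i-1,2j-1})_{1\le i,j\le N}$ and
$$\sum_{i,j}m^{(l)}_{ij}\kappa^i\rho^j=\frac{e^{x^+(\kappa)+x^-(\rho)}}{1-\tanh(\kappa/2)\tanh(\rho/2)},\qquad x^+=x\sinh\kappa+\tfrac{\mathrm it}2\sinh2\kappa+l\kappa+\sum_{k\ \rm odd}a_k\kappa^k. \tag{2}$$
The series $x^-$ is obtained from $x^+$ by conjugating its coefficients and changing $l$ to $-l$. The Peregrine wave is $e^{\mathrm it}P(x+\mathrm it)$, with
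$$P(x+\mathrm it)=1-\frac{4(1+2\mathrm it)}{1+4x^2+4t^2}.$$

Let $T=(T_1,T_3,\dots)$ be the KdV times, identified with the odd series $T(w)=\sum T_kw^k$, and let $e_k$ be the coordinate vectors. We give $T_k$ weight $k$, and write $\delta\circ T=(\delta^kT_k)$ and $F^\delta(T)=F(\delta\circ T)$. Define $S_k$ by $e^{T(w)}=\sum S_k(T)w^k$. The Adler–Moser polynomial $\Theta_N=\det(S_{2i-j})_{1\le i,j\le N}$ has weight $N(N+1)/2$. With $d=2m+1$, the polynomial $Q_N^{[m]}(z)$ is proportional to $\Theta_N(ze_1-4^md^{-1}e_d)$.

Let $\xi_1,\xi_3,\dots$ be independent complex Gaussian variables with densities proportional to $e^{-k|\xi_k|^2}$. Put
$$|T|_r^2=\sum k|T_k|^2r^{2k},\qquad \|F\|_r^2=\mathbb E\,|F(r^{-1}\circ\xi)|^2 .$$
Let $\mathcal F_r$ be the completion of the polynomials in $\|\cdot\|_r$. Let $\mathcal T_r$ be the set of nonzero limits in $\mathcal F_r$ of functions $c\,\Theta_N(b+T)$. We show below that $\mathcal T_r$ contains the tau function of every analytic KdV point of the Segal–Wilson Grassmannian on the circle $|w|=r$. Our solutions are
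$$u[\tau]=e^{\mathrm it}\,\frac{\sigma_\nu[\tau(X+\cdot)]}{\sigma_0[\tau(X+\cdot)]},\qquad \sigma_\mu[F]=\mathbb E\Big[F(\xi+\mu)\,\overline{F(\xi-\mu)}\Big], \tag{3}$$
where $X_k=2x+2\mathrm ikt$ and $\nu_k=2/k$.

**Theorem 1.** (a) If $\tau\in\mathcal T_r$ with $r<1$, then $u[\tau]$ is a smooth solution of (1) on the whole plane. If $\tau=\Theta_N(b+\cdot)$ with $b(w)=\sum a_k(2\operatorname{artanh}w)^k$, then $u[\tau]=u_N$.

(b) Let $\tau_n\to\tau$ in $\mathcal T_r$, for any $r$, and let $\delta_n\to0$ be nonzero complex numbers. Put $v_n=u[\tau_n^{\delta_n}]$, $z=2\delta_n(x+\mathrm it)$ and $f(z)=\tau(ze_1)$. Then $f\not\equiv0$, and the following hold.

1. On compact $z$-sets free of zeros of $f$, we have $v_n=e^{\mathrm it}+O(\delta_n)$.
2. If $z_0$ is a simple zero, there are points $(x_n,t_n)$ with $2\delta_n(x_n+\mathrm it_n)\to z_0$ such that $v_n=e^{\mathrm it}P(x-x_n+\mathrm i(t-t_n))+O(\delta_n)$ on a fixed $z$-neighborhood of $z_0$.
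3. If $z_0$ has multiplicity $M$ and $2\delta_n(x_n+\mathrm it_n)\to z_0$, then a subsequence of $e^{-\mathrm it_n}v_n(x_n+x,t_n+t)$ converges locally uniformly to a rogue wave of some order $N\ge0$ with $N(N+1)/2\le M$.

To obtain patterns that fill the plane, take a smooth curve
$$\Gamma:\quad y^2=\prod_{i=1}^{2g+1}(s-s_i),\qquad |s_i|\le1,\quad g\ge1 .$$
Near infinity write $s=w^2$ and $y\sim w^{2g+1}$. Let $J$ be the Jacobian, $\vartheta$ the Riemann theta function, and $Y$ the imaginary part of the period matrix. Expand the Abel map based at infinity as $A=-\sum U_k/(kw^k)$, and put $U(T)=\sum T_kU_k$. Define
$$\tau_Z(T)=\exp\big[Q(T)+2\pi\mathrm i\,\operatorname{Im}Z\cdot Y^{-1}U(T)\big]\,\vartheta(Z+U(T)), \tag{4}$$
where $Q$ is the quadratic form in the standard theta formula for tau functions [17, Sec. 9].

For $Z\in J$, let $\zeta_1,\zeta_2$ be the two zeros of $\zeta\mapsto\vartheta(Z+\zeta U_1)$ nearest the origin, counted with multiplicity and with $|\zeta_1|\le|\zeta_2|$. Put $\ell=\min(1,|\zeta_2|)$.

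**Theorem 2.** There are $\delta_0,C>0$, depending only on $\Gamma$, with the following property. For $0<|\delta|\le\delta_0$ and every $Z$, formula (3) gives a bounded solution
$$u[\tau_Z^\delta]=e^{\mathrm i(t+k_1x+k_2t)}H(Z+xV_1+tV_2). \tag{5}$$
Here $k_1,k_2=O(\delta^2)$ are real, $V_1=2\delta U_1+O(\delta^3)$, and $V_2=2\mathrm i\delta U_1+O(\delta^3)$. The function $H$ is continuous on $J$, and at every point of $J$,
$$\big|H-P(-\zeta_1/2\delta)\big|\le C|\delta|/\ell . \tag{6}$$
Every zero of $\vartheta(Z+\zeta U_1)$ has multiplicity at most $g(g+1)/2$.

Thus the peaks sit where the plane $Z+xV_1+tV_2$ meets the theta divisor. Each is a Peregrine wave unless a second zero is nearby. For $g=1$, $\ell$ is bounded below, and the error is $O(\delta)$ everywhere. By (5), translating the solution only changes $Z$ and a phase. Theorem 1(b) therefore applies in every window of size $O(1/\delta)$, and the clusters that can occur are rogue waves of order at most $g$.

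The patterns of [1] lead to one particular curve, $\Gamma_m:\ y^2=s^d+1$, which has genus $m$. Let $p=(0,-1)$. Let $K$ be the Riemann constant, so that $\vartheta(A(D)+K)=0$ for effective divisors $D$ of degree $m-1$. For $-m\le j\le m$, put
$$Z_j=(m+j)A(p)+K,\qquad \Lambda_j=\{z:\vartheta(Z_j+zU_1)=0\},$$
with zeros counted with multiplicity.

**Theorem 3.** Fix $m$ and $j$, and let $N=dn-j$ with $n\to\infty$.

(a) If $\lambda_n^d=-4^m/(dn)$, the roots of $Q_N^{[m]}(\lambda_nz)$ converge to $\Lambda_j$ on compact sets, with multiplicities.

(b) Let $u_N$ have $a_d=a$, with its other parameters uniformly bounded. Suppose that $|a|/N^{2-1/(d+1)}\to\infty$, which holds for instance if $|a|\ge N^2$. Put $\delta_n^d=n/(2^da)$. Then $u_N=e^{\mathrm i\chi_n}u[\tau_n^{\delta_n}]$ with real constants $\chi_n$, where $\tau_n\to\tau$ in $\mathcal T_2$ and the zeros of $\tau(ze_1)$ are $\Lambda_j$. Hence Theorem 1(b) describes the center of $u_N$, with pattern $\Lambda_j$.

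(c) For each fixed small $\delta$, there are parameters $a_k$, each of size $O(N)$, for which $u_N$ times a constant phase converges locally uniformly to $u[\tau_{Z_j}^\delta]$.

The next result explains the word quasicrystal.

**Theorem 4.** The set $\Lambda_j$ is invariant under rotation by $2\pi/d$. Each finite patch of it recurs to any given accuracy, with bounded gaps. Every disk of radius $R\ge1$ contains $\pi\varrho_mR^2+O(R)$ of its points, where
$$\varrho_m=\frac{2d}{\pi}\,\frac{\Gamma\!\left(\frac{m+1}d\right)\Gamma\!\left(1-\frac1{2d}\right)}{\Gamma\!\left(\frac md\right)\Gamma\!\left(\frac1{2d}\right)}. \tag{7}$$
For $m=1$ the set is a triangular lattice, and for $m\ge2$ it has no nonzero period. If $d\ge5$ is prime, the modulus of the exact solution (5) for $\Gamma_m$ also has no nonzero period, for all small $\delta>0$ outside a countable set.

Before giving the proofs, we compare the limit with a low-order polynomial. For $m=1$ and $j=0$, the negative point of $\Lambda_0$ nearest the origin is $-\int_{-1}^0(1+s^3)^{-1/2}ds\approx-1.40$. Already at $N=3$, the polynomial in Theorem 3(a) is proportional to $z^6-15z^3-45$, whose negative root is about $-1.37$.

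We now prove these results, starting with the facts that we take from the literature. A *frame* on $|w|=r$ is a pair $\varphi=(\varphi_1,\varphi_2)$, holomorphic near that circle, such that
$$D_\varphi=\big[\varphi_1(w)\varphi_2(-w)-\varphi_1(-w)\varphi_2(w)\big]/w$$
has no zeros and has winding number zero there. The closure $W$ of $\varphi_1\mathbb C[w^2]+\varphi_2\mathbb C[w^2]$ is a KdV point of the Segal–Wilson Grassmannian. Its tau function $\tau_\varphi(T)$ is the determinant of the projection of $e^{T(w)}W$ onto the Hardy space, defined up to a constant factor. Write $\langle\gamma,T\rangle=\sum_{k\ \rm odd}k\gamma_kT_k$. The following facts are from [17, Secs. 3 and 7–9], [18, Chs. 3, 7 and 8] and [19].

**(G1)** The function $\tau_\varphi$ lies in $\mathcal F_r$. Up to normalization, it depends continuously on $\varphi$ in the smooth topology on the circle. Multiplying $\varphi$ by $e^b$, with $b$ holomorphic in the disk, translates $T$ by the odd part of $b$. Multiplying $\varphi$ by $\exp\sum_{k\ge1}\gamma_kw^{-k}$ multiplies $\tau_\varphi$ by $e^{\langle\gamma,T\rangle}$.

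**(G2)** The frame $(w^{-N},w^{N+1})$ gives $\Theta_N$. Laurent polynomial frames with constant $D_\varphi$ give the functions $c\,\Theta_N(b+T)$, and these are all the polynomial KdV tau functions. Such frames are dense among frames with constant $D_\varphi$.

**(G3)** A nonzero series whose Schur coefficients satisfy the Plücker relations does not vanish identically on the $T_1$ axis. If the orders at infinity of the elements of $W$ are $\{-h,-h+2,\dots\}\cup\{h+1,h+3,\dots\}$, then $\tau_\varphi(ze_1)$ vanishes at $z=0$ to order $h(h+1)/2$.

**(G4)** Let $D$ be a divisor of degree $g$ on $\Gamma$. The sections of $\mathcal O(D)$ over the affine curve, trivialized near infinity, are generated by a frame on every circle $r>1$. Its tau function is $e^{\langle\gamma,T\rangle}\tau_Z(T)$, where $Z=A(D)+K$. The maps $Q$, $U$ and $\langle\gamma,\cdot\rangle$ are continuous in $|\cdot|_r$ for every $r>1$.

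An even scalar factor makes $D_\varphi$ constant without changing $\tau_\varphi$. So (G1) and (G2) give $\tau_\varphi\in\mathcal T_r$. The Plücker relations pass to limits, so the first statement of (G3) holds on $\mathcal T_r$. For the same reason, every polynomial in $\mathcal T_r$ is of the form $c\,\Theta_N(b+T)$.

We also need three Gaussian formulas. Monomials are orthogonal in $\mathcal F_r$, and for $r<r'$,
$$|F(T)|\le\|F\|_re^{|T|_r^2/2},\qquad \|F(b+\cdot)\|_{r'}\le C\|F\|_re^{C|b|_r^2}. \tag{8}$$
The first bound is the Cauchy–Schwarz inequality. The second follows by inserting the first into the definition of $\|\cdot\|_{r'}$ and doing one Gaussian integral for each $k$. The resulting product $\prod_k(1-(r/r')^{2k})^{-1}$ converges. Thus translation is bounded from $\mathcal F_r$ to $\mathcal F_{r'}$ and holomorphic in $b$. Completing the square in each $\xi_k$ gives
$$\sigma_\mu\big[e^{\langle\gamma,\cdot\rangle}F\big]=e^{|\gamma|_1^2}\,e^{2\mathrm i\operatorname{Im}\langle\gamma,\mu\rangle}\,\sigma_\mu[F(\bar\gamma+\cdot)]. \tag{9}$$

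*Proof of Theorem 1(a).* Put $w=\tanh(\kappa/2)$ in (2). Then $\sinh\kappa=2\sum w^k$, $\frac12\sinh2\kappa=2\sum kw^k$ and $\kappa=2\sum w^k/k$, with all sums over odd $k$. Hence $x^+=X+b+l\nu$ as a series in $w$.

Since $w$ is odd in $\kappa$, this substitution acts triangularly on the odd coefficients. It changes $\Delta_l$ only by a constant independent of $l$. Up to that constant,
$$\Delta_l=\det(B_+B_-^\dagger),\qquad (B_\pm)_{ik}=S_{2i-1-k}(X+b\pm l\nu), \tag{10}$$
where $1\le i\le N$ and $0\le k\le2N-1$.

By the Jacobi–Trudi formula, the maximal minors of $B_\pm$ are the skew Schur functions $s_{\beta/\eta}$ of the staircase partition $\beta=(N,\dots,1)$. We have $\Theta_N(T+\xi)=\sum_\eta s_{\beta/\eta}(T)s_\eta(\xi)$. The functions $s_\eta(\xi)$ are orthonormal once even Gaussian variables are included, and $\Theta_N=s_\beta$ does not depend on those variables. The Cauchy–Binet formula therefore turns (10) into $\sigma_{l\nu}[\Theta_N(X+b+\cdot)]$. This proves the polynomial case.

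For general $\tau$, both $|X|_r$ and $|\nu|_r$ are finite because $r<1$. By (8) and Cauchy's estimates, convergence in $\mathcal F_r$ implies locally uniform convergence of the two averages in (3), with all their derivatives. The limiting denominator $\|\tau(X+\cdot)\|_1^2$ is positive. So (1) passes to the limit. ∎

The pattern statements rest on two lemmas. In both, $\mathcal K$ is a compact subset of $\mathcal T_r$, with $r\ge1$.

**Lemma 1.** The functions $\tau^R/\|\tau^R\|_r$, with $\tau\in\mathcal K$ and $0<|R|\le1$, have compact closure $\mathcal K^*$ in $\mathcal T_r$. If the parts of weight at most $M$ of the elements of $\mathcal K$ are bounded below in norm, every limit with $R\to0$ is a polynomial of weight at most $M$.

*Proof.* By compactness, some such $M$ exists. Let $\tau_{(k)}$ be the part of $\tau$ of weight $k$. Then $\|\tau^R\|_r^2\ge c|R|^{2M}$. For $L\ge M$, the part of the normalized function of weight greater than $L$ has squared norm at most
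$$c^{-1}|R|^{2(L+1-M)}\sum_{k>L}\|\tau_{(k)}\|_r^2 .$$
This tends to zero uniformly as $L\to\infty$, and each weight space has finite dimension. This gives compactness. Taking $L=M$ gives the second claim. ∎

**Lemma 2.** Let $|\mu|_{1/2}<\infty$. For $\tau\in\mathcal K$, define $\zeta_1,\zeta_2,\ell$ as before from the zeros of $\tau(\zeta e_1)$, with missing zeros placed at infinity. For $0<|\delta|\le1/(2r)$, the ratio $\sigma_\mu[\tau^\delta]/\sigma_0[\tau^\delta]$ is uniformly bounded, and
$$\left|\frac{\sigma_\mu[\tau^\delta]}{\sigma_0[\tau^\delta]}-\Pi_\mu\!\left(-\frac\delta{\zeta_1}\right)\right|\le\frac{C|\delta|}\ell,\qquad \Pi_\mu(v)=\frac{(1+\mu_1v)(1-\overline{\mu_1v})+|v|^2}{1+|v|^2}. \tag{11}$$
In particular, $\Pi_\nu(v)=P(1/2v)$.

*Proof.* The function $\tau^\delta$ is a multiple of $F^{1/(2r)}$ for some $F\in\mathcal K^*$. The ratio is continuous on this compact family in $\mathcal F_{1/2}$, so it is bounded. We may therefore assume that $|\delta|/\ell$ is small.

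Put $R=\ell/2$, $\epsilon=\delta/R$, $F=\tau^R/\|\tau^R\|_r$ and $\phi(z)=F(ze_1)$. Then $\phi$ has at most one zero in $|z|<2$. Any sequence of such $\phi$ has a locally uniformly convergent subsequence, by Lemma 1 and (8). The limit is nonzero by (G3), and has at most one zero in that disk by Hurwitz's theorem. Consequently
$$|\phi(0)|+|\phi'(0)|\ge c,\qquad \left|\frac{\phi'(0)}{\phi(0)}+\frac R{\zeta_1}\right|\le C\quad(\zeta_1\ne0). \tag{12}$$
To see the second bound, note that both terms stay bounded if the limit does not vanish at $0$. If it does vanish there, the expression is the logarithmic derivative at $0$ of $\phi(z)/(z-\zeta_1/R)$, whose limit does not vanish at $0$.

Now write $F^\epsilon=L+G$, where $L=\phi(0)+\epsilon\phi'(0)T_1$. The remainder has weight at least two, so $\|G\|_{1/2}\le(2r|\epsilon|)^2$. By (12), $\|L\|_1\ge c'|\epsilon|$, and $\|L\|_{1/2}\le2\|L\|_1$. Hence dropping $G$ changes the ratio by $O(\epsilon)$.

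A direct calculation gives $\sigma_\mu[L]/\sigma_0[L]=\Pi_\mu(v)$ with $v=\epsilon\phi'(0)/\phi(0)$. By (12), $v=-\delta/\zeta_1+O(\epsilon)$, or both are infinite. Since $\Pi_\mu$ is smooth on the Riemann sphere, (11) follows. ∎

*Proof of Theorem 1(b).* We may take $r\ge1$, and $f\not\equiv0$ by (G3). We have $\delta_n\circ X=ze_1+h_n(z)$, where $h_n$ is real-linear in $z$ and $|h_n(z)|_{2r}=O(\delta_n^2|z|)$. For bounded $z$, the translates $\tau_n(\delta_n\circ X+\cdot)$ lie in a compact subset of $\mathcal T_{2r}$. We apply the lemmas to these translates.

Away from the zeros of $f$, both $|\zeta_1|$ and $\ell$ are bounded below. This gives statement 1.

For $z$ near a simple zero $z_0$, the function $\zeta\mapsto\tau_n(\zeta e_1+h_n(z))$ has exactly one zero $\omega_n(z)$ in a fixed disk about $z_0$. The map $\omega_n$ tends to $z_0$ and has Lipschitz constant $O(\delta_n^2)$. It therefore has a fixed point $z_n=2\delta_n(x_n+\mathrm it_n)$, and
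$$\zeta_1=\omega_n(z)-z=-(z-z_n)\big(1+O(\delta_n^2)\big).$$
Since $\ell$ is bounded below, (11) gives statement 2.

In statement 3, the translates converge to $\tau(z_0e_1+\cdot)$, which has a nonzero part of weight at most $M$. By Lemma 1, their rescalings by $4r\delta_n$ have a normalized subsequence converging in $\mathcal F_{2r}$ to a polynomial of weight at most $M$. So their rescalings by $\delta_n$ converge in $\mathcal F_{1/2}$ to some $c\,\Theta_N(b+\cdot)$ with $N(N+1)/2\le M$. The continuity used in part (a) finishes the proof. ∎

*Proof of Theorem 2.* The function $\|\vartheta\|(Z)=|\vartheta(Z)|e^{-\pi\operatorname{Im}Z\cdot Y^{-1}\operatorname{Im}Z}$ is well defined on $J$. From (4),
$$|\tau_Z(T)|=c_Z\,e^{q(T,T)/2}\,\|\vartheta\|(Z+U(T)),$$
where $q$ is the real symmetric bilinear form with
$$q(T,T)=2\operatorname{Re}Q(T)+2\pi\operatorname{Im}U(T)\cdot Y^{-1}\operatorname{Im}U(T).$$
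A holomorphic function is determined by its modulus up to a phase. So $\tau_Z$ depends, up to a constant, only on the class of $Z$ in $J$. For the same reason,
$$\tau_Z(b+T)=c\,e^{\langle\gamma(b),T\rangle}\,\tau_{Z+U(b)}(T), \tag{13}$$
where $\gamma(b)$ is defined by $\operatorname{Re}\langle\gamma(b),T\rangle=q(b,T)$. By (G4), $|\langle\gamma(b),T\rangle|\le C|b|_{3/2}|T|_{3/2}$.

The vectors $U_1,U_3,\dots,U_{2g-1}$ span $\mathbb C^g$. Thus (13), (G1) and (G4) show that the normalized functions $\tau_Z$ form a compact subset of $\mathcal T_2$.

The exponential factor in (13) grows with $b$, so we must remove it exactly. Put $\gamma_\delta(b)=\delta\circ\gamma(\delta\circ b)$. This real-linear map has norm $O(\delta^2)$ from $|\cdot|_{1/2}$ to $|\cdot|_1$. For small $\delta$, the equation
$$b=X+\overline{\gamma_\delta(b)}$$
therefore has a unique solution. It is real-linear in $(x,t)$, and $|b-X|_1=O(\delta^2)(|x|+|t|)$. With $Z'=Z+U(\delta\circ b)$, equation (13) gives
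$$\tau_Z^\delta(X+T)=c\,e^{\langle\gamma_\delta(b),T\rangle}\,\tau_{Z'}^\delta(X-b+T).$$
The shift produced by (9) cancels $X-b$. Hence
$$u[\tau_Z^\delta]=e^{\mathrm it+2\mathrm i\operatorname{Im}\langle\gamma_\delta(b),\nu\rangle}H(Z'),\qquad H(Z')=\frac{\sigma_\nu[\tau_{Z'}^\delta]}{\sigma_0[\tau_{Z'}^\delta]}.$$
This is (5), with the stated estimates for $k_1,k_2,V_1,V_2$. Boundedness and (6) follow from Lemma 2.

Finally, the space $W$ in (G4) is stable under multiplication by $s$ and by $y$. Its set of orders at infinity is thus stable under adding $2$ and $2g+1$. It has the form in (G3), with $-h+2g+1\ge h+1$. So $h\le g$. ∎

Next we turn to large order. The key step is an exact change of frame by the Bessel polynomials
$$y_n(x)=\sum_{k=0}^n\frac{(n+k)!}{(n-k)!\,k!}\Big(\frac x2\Big)^k .$$
We use their classical properties [20]. The Taylor series of $e^{-v}v^ny_n(1/v)$ has no odd powers below $v^{2n+1}$, and
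$$\begin{gathered}y_n(x)y_{n-1}(-x)+y_n(-x)y_{n-1}(x)=2,\\ x^2y_n'=(nx-1)y_n+y_{n-1},\qquad x^2y_{n-1}'=y_n-(nx+1)y_{n-1}.\end{gathered} \tag{14}$$
Moreover, all zeros of $y_n$ satisfy $|x|>1/(n+1)$ [21].

*Proof of Theorem 3.* Let $\kappa$ denote either $2\operatorname{artanh}w$ or $w$. In both cases $\kappa/w$ is even and has no zeros in the unit disk. So $\Theta_N(a\kappa^d+\cdot)$ is the tau function of the frame $e^{a\kappa^d}(\kappa^{-N},\kappa^{N+1})$. We claim that the same space $W$ is generated by
$$\psi_1=\kappa^j\,y_n\!\Big(\frac1{a\kappa^d}\Big),\qquad \psi_2=\kappa^{1-j}\,y_{n-1}\!\Big(\frac1{a\kappa^d}\Big). \tag{15}$$
Indeed, the Taylor property and $N=dn-j$ give
$$e^{-a\kappa^d}\psi_1=\kappa^{-N}E_1+\kappa^{N+1+2(m+j)}E_2,\qquad e^{-a\kappa^d}\psi_2=\kappa^{-N+2(m+1-j)}E_3+\kappa^{N+1}E_4,$$
where the $E_i$ are even entire functions of $\kappa$. Since $|j|\le m$, the transition matrix is holomorphic in $w^2$. By the first identity in (14), both pairs have $D_\varphi=\pm2\kappa/w$. The transition matrix therefore has determinant $\pm1$, which proves the claim.

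Write $a\kappa^d=n/\eta$ and $r_n(\eta)=y_{n-1}(\eta/n)/y_n(\eta/n)$. The other two identities in (14) give
$$r_n=1-\eta+\frac{\eta^2}n\frac d{d\eta}\log y_n(\eta/n),\qquad \frac{\eta^2}n\,r_n'=1-2\eta r_n-r_n^2 .$$
The $n$ zeros of $y_n(\eta/n)$ lie outside $|\eta|=n/(n+1)$. By the first equation, $r_n$ is bounded on compact subsets of $|\eta|<1$ for large $n$. By the second equation and $r_n(0)=1$, every limit equals $\sqrt{1+\eta^2}-\eta$. The zero bound also gives
$$|\log y_n(\eta/n)|\le Cn|\eta|\qquad\text{for }|\eta|\le\tfrac12\text{ and large }n. \tag{16}$$

Put $w=\delta\varepsilon$. If $\kappa=w$, take $a=n\delta^{-d}$ and $\tilde\varepsilon=\varepsilon$. If $\kappa=2\operatorname{artanh}w$, take $\delta=\delta_n$ and $\tilde\varepsilon=\operatorname{artanh}(\delta\varepsilon)/\delta$, which tends to $\varepsilon$. In both cases $\eta=\tilde\varepsilon^{-d}$. Up to constant factors in its two entries, the frame (15) equals $y_n(\eta/n)\varphi^{(n)}$, where
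$$\varphi^{(n)}=\big(\tilde\varepsilon^{\,j},\ \tilde\varepsilon^{\,1-j}r_n\big)\longrightarrow\varphi^\infty=\varepsilon^j\Big(1,\ \frac{y-1}{s^{m+j}}\Big) \tag{17}$$
uniformly on $\frac32\le|\varepsilon|\le3$. Here $s=\varepsilon^2$ and $y=\varepsilon^d\sqrt{1+\varepsilon^{-2d}}$, so $y^2=s^d+1$.

To identify $\varphi^\infty$, consider a function on the affine curve whose only pole is at $p$, of order at most $m+j$. It has the form $[C_1(s)+C_2(s)(y-1)]/s^{m+j}$ with polynomials $C_1,C_2$. At $(0,1)$ we have $y-1=O(s^d)$, so regularity there means that $s^{m+j}$ divides $C_1$. Thus $\varphi^\infty$ is the frame of the divisor $(m+j)p-j\infty$. By (G4) and (G1), after normalization,
$$\tau_{\varphi^{(n)}}\longrightarrow e^{\langle\gamma^\infty,\cdot\rangle}\tau_{Z_j}\quad\text{in }\mathcal T_2 \tag{18}$$
for some $\gamma^\infty$.

For (a), take $\kappa=w$ and $\delta=1$. The scalar factor $y_n(\eta/n)$ multiplies the tau function by an exponential, which does not affect its zeros. By homogeneity, $Q_N^{[m]}(\lambda_nz)$ is proportional to $\Theta_N(ze_1+ne_d)$. Now apply (18) and Hurwitz's theorem.

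For (b), the function $G(w)=\log y_n(\eta/n)$ is holomorphic on $\frac32|\delta|\le|w|\le\frac12$. By (16), it is $O(n|\delta|^d)$ on $|w|=\frac12$. Its Laurent coefficients therefore satisfy $|G_k|\le Cn|\delta|^d2^k$ for all integers $k$.

Put $\gamma_k=G_{-k}$, and let $b'$ be the odd part of $\sum_{k>0}G_kw^k+\sum_{k\ne d}a_k\kappa^k$. By (G1), the tau function of $u_N$ is a multiple of $e^{\langle\gamma,T\rangle}\tau_{\varphi^{(n)}}^\delta(b'+T)$. By (9),
$$u_N=e^{\mathrm i\chi_n}u[\tau_n^\delta],\qquad \tau_n=\tau_{\varphi^{(n)}}\big(\delta\circ(b'+\bar\gamma)+\cdot\big).$$
The shift has $|\cdot|_3$ norm $O(n|\delta|^{d+1}+|\delta|)$, which tends to zero by the hypothesis on $a$. So $\tau_n$ has the limit (18).

For (c), take $\kappa=w$ and fix $\delta$. Then $G=\sum_{k>0}\gamma_kw^{-k}$, with each $\gamma_k=O(n)$. Choose the rogue wave with
$$b=n\delta^{-d}e_d-\overline{\gamma+\delta\circ\gamma^\infty}.$$
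The shift in (9) cancels the second term. Hence $u_N=e^{\mathrm i\chi_n}u[\tau_n^\delta]$, where now $\tau_n=e^{-\langle\gamma^\infty,\cdot\rangle}\tau_{\varphi^{(n)}}\to\tau_{Z_j}$. Each $a_k$ is a fixed linear combination of $b_1,\dots,b_k$, so it is $O(N)$. ∎

*Proof of Theorem 4.* The rotational symmetry is inherited from $Q_N^{[m]}$ through Theorem 3(a). A linear flow on a compact torus returns near its starting point with bounded gaps. This gives the recurrence of patches.

For the density, write
$$\log|\vartheta(Z)|=\log\|\vartheta\|(Z)+\pi\operatorname{Im}Z\cdot Y^{-1}\operatorname{Im}Z$$
and restrict to $Z=Z_j+zU_1$. The first term has uniformly bounded $L^1$ norm on unit disks, because $J$ is compact and no restriction vanishes identically. The Laplacian of the second term is $2\pi U_1\cdot Y^{-1}\overline{U_1}$. Testing against cutoffs of the disk with a transition layer of width one gives the counting formula, with $\varrho_m=U_1\cdot Y^{-1}\overline{U_1}$.

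The matrix $Y$ is the Gram matrix of the normalized holomorphic differentials. So $\varrho_m$ is the sum of $|\omega/d(1/w)|^2$ at infinity over an orthonormal basis. The differentials $s^k\,ds/y$, for $0\le k<m$, are orthogonal by symmetry. Only the one with $k=m-1$ is nonzero at infinity, where it equals $-2\,d(1/w)$. Its squared norm is
$$2\int_{\mathbb C}\frac{|s|^{2m-2}}{|s^d+1|}\,dA=\frac2d\int_{\mathbb C}\frac{|v|^{2m/d-2}}{|1+v|}\,dA=\frac{2\pi}d\,\frac{\Gamma(\frac md)\,\Gamma(\frac1{2d})}{\Gamma(\frac{m+1}d)\,\Gamma(1-\frac1{2d})},$$
by the complex beta integral. Dividing $4$ by this number gives (7).

The periods of $\Lambda_j$ form a discrete group invariant under rotation by $2\pi/d$. For $d\ge5$, the crystallographic restriction forces this group to be trivial. For $m=1$, $\Lambda_j$ is a translate of a lattice with threefold symmetry.

Now let $d\ge5$ be prime. The automorphism $s\mapsto e^{2\pi\mathrm i/d}s$ preserves the line $\mathbb CU_1$. It makes the rational span of the period lattice a one-dimensional space over $\mathbb Q(e^{2\pi\mathrm i/d})$. Hence $J$ has no nontrivial proper invariant subtorus, and $\mathbb CU_1$ is dense in $J$. This line contains no nonzero lattice vector, again by the crystallographic restriction.

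The plane spanned by $V_1/\delta$ and $V_2/\delta$ depends analytically on $\delta$ and equals $\mathbb CU_1$ at $\delta=0$. So it keeps both properties outside a countable set of $\delta$. For such $\delta$, a period of $|u|$ gives an element of infinite order in $J$ that leaves $|H|$ invariant. Then $|H|$ is invariant under a real one-parameter subgroup.

Suppose this happens along a sequence $\delta\to0$, and pass to a limit of the subgroup directions. By (6), $|H|\to1$ locally uniformly off the theta divisor. Also $|H|\to3$ at the points of the divisor where $\partial_{U_1}\vartheta\ne0$. These points are dense in the divisor, since it is irreducible and has trivial stabilizer. The divisor would therefore be invariant under the limiting subgroup, a contradiction. ∎

As an application, we describe a feature that is absent at fixed order. The entries of the frame (17) have orders $j$ and $1-j$ at infinity. By (G3), the origin has multiplicity $N_0(N_0+1)/2$ in $\Lambda_j$, where $N_0=\max(-j,j-1)$. This $N_0$ is the order of the central rogue wave in [1].

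If $N_0\ge2$, recurrence produces arbitrarily tight clusters of that many zeros away from the origin. By Theorem 3(a), the smallest distance between nonzero roots of $Q_N^{[m]}$, counted with multiplicity, is then $o(N^{-1/d})$. This is negligible compared with their mean spacing near the origin. So even if these roots are all simple, as conjectured in [22], they are not uniformly separated.

Similarly, the lowest-weight part of $\tau_{Z_j}$ is a multiple of $\Theta_{N_0}$. For small $\delta$, the solution $u[\tau_{Z_j}^\delta]$ is therefore close to an $N_0$-th order rogue wave near the origin. By (5), this event repeats throughout the plane with bounded gaps.

The same patterns occur in the derivative NLS equation
$$\mathrm iu_t+\tfrac12u_{xx}+\mathrm i(|u|^2u)_x=0 .$$
For $\alpha>0$, put
$$x'=\sqrt\alpha\,[x+(\alpha-1)t],\qquad t'=\alpha t,\qquad c=\frac{\mathrm i-\sqrt\alpha}{\mathrm i+\sqrt\alpha},\qquad \mu_k=\frac{1+c^k}{2k}.$$
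The rogue waves of this equation are given in [23, Theorem 1], with $\gamma=2$ and with the time there equal to $t/2$. Their determinants have the same kernel as (2). The calculation leading to (10), in which even times drop out, rewrites them as
$$u=e^{-\mathrm i(1+\alpha)x-\mathrm i(\alpha^2-1)t/2}\;\frac{\sigma_{\nu-\mu}\,\overline{\sigma_\mu}}{\sigma_\mu^2}. \tag{19}$$
The averages are taken of $\tau(X(x',t')+\cdot)$, with $\tau=\Theta_N(b+\cdot)$. By continuity, (19) is a solution for every $\tau\in\mathcal T_r$ with $r<1$, wherever $\sigma_\mu\ne0$.

It remains to control this denominator. In the polynomial case it equals $\det(B_-MB_-^\dagger)$, with $B_-$ as in (10) and $l\nu$ replaced by $\mu$. The matrix $B_-$ has full rank, and $M$ is the triangular Toeplitz matrix of
$$e^{2\mu(w)}=\left[\frac{(1+w)(1+cw)}{(1-w)(1-cw)}\right]^{1/2}.$$
Since $|c|=1$ and $c\ne1$, this function has positive real part in the unit disk and on an arc of its boundary. So $M+M^\dagger$ is positive definite, and $\sigma_\mu\ne0$.

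By Lemma 1, it follows that $|\sigma_\mu[\tau^\delta]|/\sigma_0[\tau^\delta]$ is bounded below on any compact family when $\delta$ is small. Otherwise a polynomial limit would have $\sigma_\mu=0$. Lemma 2 and formula (9) hold for both $\mu$ and $\nu-\mu$. The proofs of Theorems 1(b), 2 and 3 therefore apply to (19). One replaces $(x,t)$ by $(x',t')$, the factor $e^{\mathrm it}$ by the background in (19), and $P(1/2v)$ by the fundamental profile $\Pi_{\nu-\mu}(v)\overline{\Pi_\mu(v)}/\Pi_\mu(v)^2$.

In summary, rogue wave patterns in the NLS and derivative NLS equations are governed by KdV tau functions, with the known polynomial patterns as the finite case. Theta functions give exact solutions whose rogue waves fill the plane. At large order, the triangular pattern becomes a crystal at its center, and the higher polygonal patterns become quasicrystals. We have described only the central part of these large-order patterns. For the one-parameter family of [1], the range of $|a_{2m+1}|$ between $N$ and $N^{2-1/(2m+2)}$ is not covered. We have neither assumed nor proved that the nonzero roots of $Q_N^{[m]}$ are simple.
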